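# The critical asymmetry for stochastic solutions with stationary increments of the space-time fractional diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the space-time fractional diffusion equation, with space order $0<\alpha<2$, time order $0<\beta<1$ and asymmetry $\theta$, has a stochastic solution with stationary increments. Such a solution exists if and only if $|\theta|\le\Theta(\alpha,\beta)$, where the critical asymmetry $\Theta$ is given by a deterministic variational formula over periodic functions. Whenever a solution exists, a self-similar one is obtained by randomly scaling a stable process. We prove that $\Theta=\min\{\alpha,\beta\}$ exactly when $\alpha\le\max\{\beta,1-\beta\}$, and that $0<\Theta<\min\{\beta,2-\alpha\}$ otherwise. In the second region a closed form is not obtained, but for $1<\alpha<2$ we give explicit two-sided bounds and the exact asymptotic behaviour as $\beta\to1$. In particular, the one-sided equation with $1<\alpha<2$ has no stochastic solution with stationary increments. The same threshold gives the possible asymmetries of strictly $\alpha$-stable self-similar processes with stationary increments and Hurst exponent $H<1/\alpha$.

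## 1. Introduction

Fractional kinetic equations describe transport in which trapping competes with long flights [18]. When the flights have a preferred direction the model is asymmetric, as in zonal flows [6] and in hydrology [3]. The standard model is the *space-time fractional diffusion equation* [11]

$$
{}_tD_*^\beta\,u(x;t)={}_xD_\theta^\alpha\,u(x;t),\qquad u(x;0)=\delta(x). \tag{1.1}
$$

Here ${}_tD_*^\beta$ is the Caputo derivative, ${}_xD^\alpha_\theta$ is the Riesz–Feller derivative, and

$$
0<\alpha\le2,\qquad 0<\beta\le1,\qquad |\theta|\le\min\{\alpha,2-\alpha\}. \tag{1.2}
$$

The solution $K^\theta_{\alpha,\beta}(x;t)$ is a probability density function (PDF) in $x$. A *stochastic solution* is a process that starts at $0$ and has this PDF at every time $t>0$.

Subordination gives stochastic solutions in the whole range (1.2) [7, 9, 12], but their increments are not stationary when $\beta<1$. Pagnini & Paradisi [15], extending the construction of the generalized grey Brownian motion [13], found a solution that is self-similar with stationary increments (H-SSSI). It is a fractional Brownian motion with Hurst exponent $H=\beta/\alpha$ multiplied by an independent random scale, and it requires $\theta=0$ and $\beta<\alpha$.

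Bender & Butko [2] extended this result to several dimensions and to more general memory kernels, see also [1]. They also replaced the Gaussian factor by a linear fractional stable motion, which may be skewed. This yields solutions for those asymmetries that such motions possess. These results are sufficient conditions, and they leave open whether every equation (1.1) has a stochastic solution with stationary increments.

The question is a case of the problem, studied by O'Brien & Vervaat [14], of describing the marginal laws of H-SSSI processes. For stable processes the possible pairs $(\alpha,H)$ are classical [10, 17]. We know of no earlier determination of the possible asymmetries.

Two cases need no discussion. For $\beta=1$ the stable Lévy motion is a solution, and for $\alpha=2$ one has $\theta=0$ and [15] applies. Hence we assume throughout that

$$
0<\alpha<2,\qquad 0<\beta<1,\qquad H=\beta/\alpha .
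$$

We prove that a stochastic solution with stationary increments exists **if and only if** $|\theta|\le\Theta(\alpha,\beta)$, with $\Theta$ defined in (2.9) below. The necessity holds for arbitrary processes, without any assumption of self-similarity, product form or path regularity. The threshold behaves as follows.

| Region | Critical asymmetry |
|---|---|
| $\alpha\le\beta$ | $\Theta=\alpha$, so every $\theta$ in (1.2) is possible |
| $\beta<\alpha\le1-\beta$ | $\Theta=\beta$ |
| $\alpha>\max\{\beta,1-\beta\}$ | $0<\Theta<\min\{\beta,2-\alpha\}$ |

For $1<\alpha<2$ the gap $2-\alpha-\Theta$ is asymptotic to an explicit multiple of $(1-\beta)^\alpha$ as $\beta\to1$.

Section 2 defines the critical asymmetry and derives the representation formulae used to study it. Section 3 proves the existence criterion, and Section 4 evaluates the threshold. Section 5 contains the conclusions. One longer estimate is proved in the Appendix.

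## 2. Integral representation formulae and the critical asymmetry

### 2.1. Brief review on the fundamental solution

The symbol of ${}_xD^\alpha_\theta$ is $-\psi^\theta_\alpha$, where $\psi_\alpha^\theta(\kappa)=|\kappa|^\alpha e^{i(\operatorname{sign}\kappa)\theta\pi/2}$. With $E_\beta$ the Mittag-Leffler function, one has [11]

$$
\int_{\mathbb R}e^{i\kappa x}K^\theta_{\alpha,\beta}(x;t)\,dx=E_\beta\big(-t^\beta\psi_\alpha^\theta(\kappa)\big)
=1-\frac{t^\beta\psi^\theta_\alpha(\kappa)}{\Gamma(1+\beta)}+o(|\kappa|^\alpha),\quad \kappa\to0. \tag{2.1}
$$

Let $\mathcal M_\beta$ be a positive random variable with the M-Wright density of order $\beta$. Then

$$
\mathbb E\,e^{-z\mathcal M_\beta}=E_\beta(-z),\qquad \operatorname{Re}z\ge0. \tag{2.2}
$$

We also use the classical formula, valid for real $u$ and $0<\nu<1$,

$$
\int_0^\infty(1-e^{iuk})\frac{dk}{k^{1+\nu}}=b_\nu|u|^\nu e^{-i(\operatorname{sign}u)\nu\pi/2},\qquad b_\nu=\frac{\Gamma(1-\nu)}{\nu}. \tag{2.3}
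$$

It remains true for $1<\nu<2$ if $iuk$ is added inside the bracket.

### 2.2. The asymmetry of a periodic profile

For $2\pi$-periodic functions, $\langle\cdot\rangle$ denotes the mean over a period and $\Delta_hf(x)=f(x+h)-f(x)$. We write $u_\pm=\max\{\pm u,0\}$.

**Definition 2.1.** A *profile* is a real, measurable, $2\pi$-periodic function $f$, not almost everywhere constant, for which both numbers

$$
A_\pm(f)=\int_0^\infty\big\langle(\Delta_hf)_\pm^\alpha\big\rangle\frac{dh}{h^{1+\beta}}
$$

are finite.

Let $d\lambda=k^{-1-\alpha}h^{-1-\beta}\,dk\,dh$ on $(0,\infty)^2$, and put

$$
q_f(k,h)=\big\langle1-e^{ik\Delta_hf}\big\rangle,\qquad Q(f)=\int q_f\,d\lambda . \tag{2.4}
$$

Let $c_n(k)=\langle e^{ikf(x)}e^{-inx}\rangle$ be the Fourier coefficients of $e^{ikf}$, and put

$$
S_\pm(f)=\int_0^\infty\sum_{n\ge1}n^\beta|c_{\pm n}(k)|^2\frac{dk}{k^{1+\alpha}} .
$$

The quantity $Q(f)$ has two representations, one for each order of derivation.

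**Lemma 2.1.** *For every profile, $\int|q_f|\,d\lambda<\infty$ and $\operatorname{Re}Q(f)>0$. Moreover,*

$$
Q(f)=b_\beta\big(S_+e^{-i\beta\pi/2}+S_-e^{i\beta\pi/2}\big), \tag{2.5}
$$

$$
Q(f)=b_\alpha\big(A_+e^{-i\alpha\pi/2}+A_-e^{i\alpha\pi/2}\big)\qquad\text{if }\alpha\ne1. \tag{2.6}
$$

*Proof.* By Tonelli's theorem,

$$
\int\operatorname{Re}q_f\,d\lambda=(A_++A_-)\int_0^\infty\frac{1-\cos k}{k^{1+\alpha}}\,dk\in(0,\infty).
$$

Parseval's identity gives

$$
q_f(k,h)=\sum_{n\in\mathbb Z}|c_n(k)|^2(1-e^{inh}). \tag{2.7}
$$

Integrating the real part of (2.7) with (2.3) shows that $S_++S_-<\infty$. Since $\beta<1$, the integral $\int_0^\infty|1-e^{inh}|h^{-1-\beta}dh$ is a finite multiple of $|n|^\beta$. Hence (2.7) is absolutely integrable term by term, and (2.5) follows from (2.3).

For (2.6), integrate first in $k$ and use (2.3) with $\nu=\alpha$. When $\alpha>1$, finiteness of $A_\pm$ implies $f\in L^\alpha$ over a period. Thus $\langle\Delta_hf\rangle=0$, and the term $ik\Delta_hf$ can be added inside the mean in (2.4). ∎

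Define the *asymmetry* of a profile by $\theta(f)=\frac2\pi\arg Q(f)\in(-1,1)$. Then $\theta(-f)=-\theta(f)$, and Lemma 2.1 gives

$$
\tan\frac{\pi\theta(f)}2=\frac{S_--S_+}{S_-+S_+}\tan\frac{\pi\beta}2=\frac{A_--A_+}{A_-+A_+}\tan\frac{\pi\alpha}2, \tag{2.8}
$$

where the last expression requires $\alpha\neq1$.

**Definition 2.2.** The *critical asymmetry* is

$$
\Theta(\alpha,\beta)=\sup\{|\theta(f)|: f\text{ is a profile}\}. \tag{2.9}
$$

By (2.8),

$$
\Theta(\alpha,\beta)\le\min\{\alpha,\,2-\alpha,\,\beta\}. \tag{2.10}
$$

Thus $\Theta$ measures how unevenly the spectrum of the functions $e^{ikf}$ can be divided between positive and negative frequencies. Comparisons of this kind for a single unimodular function were studied by Bourgain & Kahane [4].

Step functions will link (2.9) to stochastic processes. For $v=(v_0,\dots,v_{n-1})\in\mathbb R^n$, let $f_v$ be the periodic function equal to $v_j$ on $[2\pi j/n,2\pi(j+1)/n)$. For $m\ge1$ put

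$$
w_m=\int_0^\infty(1-|s-m|)_+\,\frac{ds}{s^{1+\beta}} .
$$

These weights are finite and strictly decreasing, and $w_m\sim m^{-1-\beta}$. With the indices of $v$ read modulo $n$, define

$$
F(v)=\sum_{j=0}^{n-1}\sum_{m\ge1}w_m\big(1-e^{i(v_{j+m}-v_j)}\big),\qquad G(v)=\int_0^\infty F(kv)\frac{dk}{k^{1+\alpha}} .
$$

**Lemma 2.2.** *One has $|F(v)|\le C\min\{1,|v|^2\}$ with $C=C(n,\beta)$, and $G(v)$ lies in the closed convex cone*

$$
\Sigma=\{re^{i\varphi}: r\ge0,\ |\varphi|\le\pi\Theta/2\}.
$$

*Moreover, $\Theta>0$.*

*Proof.* The weights are summable and $\sum_j(v_{j+m}-v_j)=0$ for each $m$. So the linear part of $F$ vanishes, and the bound follows.

If $v$ is constant then $G(v)=0$. Otherwise $f_v$ is a profile, because $\langle|\Delta_hf_v|^\alpha\rangle=O(\min\{h,1\})$. A shift by $h=2\pi s/n$ moves a fraction $(1-|s-m|)_+$ of cell $j$ into cell $j+m$. Therefore $Q(f_v)=n^{-1}(n/2\pi)^\beta G(v)$, and $G(v)\in\Sigma$.

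Finally take $v=(0,1,2)$. Then

$$
\operatorname{Im}G(v)=-\sum_{j\ge0}(w_{3j+1}-w_{3j+2})\int_0^\infty\frac{2\sin k-\sin2k}{k^{1+\alpha}}\,dk .
$$

The sum is positive. By (2.3) the integral equals $b_\alpha(2-2^\alpha)\sin(\pi\alpha/2)$ for $\alpha\ne1$, and by continuity it equals $2\log2$ for $\alpha=1$. Hence $\theta(f_v)\ne0$. ∎

## 3. The stochastic solutions with stationary increments of the asymmetric space-time fractional diffusion equation

**Definition 3.1.** A process $Y(t)$, $t\ge0$, with $Y(0)=0$ is *H-SSSI* if, for all $c>0$ and $s\ge0$, the processes $c^{-H}Y(ct)$ and $Y(t+s)-Y(s)$ have the same finite-dimensional distributions as $Y$.

An *$(\alpha,\beta,\theta)$-motion* is an H-SSSI process, with $H=\beta/\alpha$, whose finite-dimensional distributions are strictly $\alpha$-stable and which satisfies

$$
\mathbb E\,e^{i\kappa Y(t)}=\exp\{-t^\beta\psi_\alpha^\theta(\kappa)\}. \tag{3.1}
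$$

We build such motions by superposing copies of a profile with random phases, amplitudes and frequencies. The idea is that of the fractal sums of pulses [5] and of the dilated fractional stable motions [16]. What is needed here is the asymmetry of the sum.

Let $(x_j,k_j,h_j)$ be the points of a Poisson process on $[0,2\pi)\times(0,\infty)^2$ with intensity $\frac{dx}{2\pi}\,d\lambda$. For $\varepsilon>0$ consider the finite sum

$$
Y_f^\varepsilon(t)=\sum_{k_j>\varepsilon,\ h_j>\varepsilon}k_j\,\big[f(x_j+h_jt)-f(x_j)\big]. \tag{3.2}
$$

**Lemma 3.1.** *For every profile $f$, the finite-dimensional distributions of $Y_f^\varepsilon$ converge as $\varepsilon\to0$ to those of a process $Y_f$. The process $|Q(f)|^{-1/\alpha}Y_f$ is an $(\alpha,\beta,\theta(f))$-motion.*

*Proof.* Fix times $t_1,\dots,t_m$ and real numbers $\xi_1,\dots,\xi_m$, and put $z_j=\exp(ik\xi_j\Delta_{ht_j}f)$. Then

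$$
\mathbb E\exp\Big\{i\sum_j\xi_jY_f^\varepsilon(t_j)\Big\}=\exp\Big\{-\int_{k,h>\varepsilon}\langle1-z_1\cdots z_m\rangle\,d\lambda\Big\}.
$$

Since $|z_j|=1$, telescoping gives

$$
\Big|1-z_1\cdots z_m-\sum_j(1-z_j)\Big|\le\sum_{l<j}|1-z_l||1-z_j|\le(m-1)\sum_j\operatorname{Re}(1-z_j).
$$

Hence $|\langle1-z_1\cdots z_m\rangle|\le m\sum_j|q_f(k|\xi_j|,ht_j)|$. By Lemma 2.1 the integral

$$
\Xi(\xi;t)=\int\langle1-z_1\cdots z_m\rangle\,d\lambda
$$

converges absolutely and is $O(\sum_j|\xi_j|^\alpha t_j^\beta)$. Lévy's continuity theorem and Kolmogorov's extension theorem give a process $Y_f$ with characteristic functions $e^{-\Xi}$.

Rescaling $k$ and $h$ gives, for $c>0$,

$$
\Xi(c\xi;t)=c^\alpha\,\Xi(\xi;t),\qquad \Xi(\xi;ct)=c^\beta\,\Xi(\xi;t).
$$

So $Y_f$ is strictly stable and self-similar with exponent $\beta/\alpha$. Replacing $Y_f(t_j)$ by $Y_f(t_j+s)-Y_f(s)$ replaces $x$ by $x+hs$ inside the mean, so the increments are stationary. Finally, for $m=1$ and $\xi>0$ one has $\Xi=\xi^\alpha t^\beta Q(f)$. ∎

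**Lemma 3.2.** *Suppose that $(\alpha_n,\beta_n,\theta_n)\to(\alpha,\beta,\theta)$, with $0<\alpha<2$ and $0<\beta<1$, and that an $(\alpha_n,\beta_n,\theta_n)$-motion exists for each $n$. Then an $(\alpha,\beta,\theta)$-motion exists.*

*Proof.* By (3.1) the one-dimensional laws converge. So the joint laws at any finite set of times form a tight sequence. Take their limits along one fixed free ultrafilter on $\mathbb N$. These limits are consistent and define a process.

By tightness the joint characteristic functions $\phi_n$ are equicontinuous in $\xi$. Hence the identities

$$
\phi_n(\xi;ct)=\phi_n(c^{\beta_n/\alpha_n}\xi;t),\qquad \phi_n(m^{1/\alpha_n}\xi;t)=\phi_n(\xi;t)^m\quad(m\in\mathbb N)
$$

pass to the limit. So do (3.1) and the stationarity of the increments. ∎

The main result can now be stated.

**Theorem 3.1 (Existence criterion).** *Let $0<\alpha<2$, $0<\beta<1$ and $|\theta|\le\min\{\alpha,2-\alpha\}$. The following statements are equivalent.*

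*(i) There is a process $X$ such that $X(t)-X(s)$ has the PDF $K^\theta_{\alpha,\beta}(\cdot\,;t-s)$ for all $0\le s<t$.*

*(ii) Equation (1.1) has an H-SSSI stochastic solution.*

*(iii) There is an $(\alpha,\beta,\theta)$-motion $Y$.*

*(iv) $|\theta|\le\Theta(\alpha,\beta)$.*

*When they hold, a solution as in (ii) is*

$$
X(t)=\mathcal M_\beta^{1/\alpha}\,Y(t), \tag{3.3}
$$

*with $\mathcal M_\beta$ independent of $Y$.*

*Proof.* (iv)⇒(iii). If $|\theta|<\Theta$, choose a profile with $\theta(f)>|\theta|$. There are $a,b>0$ such that

$$
a^\alpha Q(f)+b^\alpha\overline{Q(f)}=e^{i\theta\pi/2}.
$$

With $Y_f'$ an independent copy of $Y_f$, the process $aY_f-bY_f'$ is an $(\alpha,\beta,\theta)$-motion. Since $\Theta>0$, the case $|\theta|=\Theta$ follows from Lemma 3.2.

(iii)⇒(ii). This is the random scaling of [15, 2]. The process (3.3) is H-SSSI, and by (2.2) and (3.1) its characteristic function at time $t$ is (2.1).

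(ii)⇒(i). This is immediate.

(i)⇒(iv). We apply Lemma 2.2 to a sample of the process. Fix $n\ge2$ and let $V=(X(j)-X(0))_{0\le j<n}$. Since $V$ has no moment of order $\alpha$, we truncate it.

By (2.1) and the truncation inequality for characteristic functions, $\mathbb P(|V|>T)=O(T^{-\alpha})$ as $T\to\infty$. Since $\alpha<2$, it follows that $\mathbb E[|V|^2;|V|\le T]=O(T^{2-\alpha})$. The bound on $F$ in Lemma 2.2 then gives

$$
\int_0^{1/T}\mathbb E\big[|F(kV)|;|V|\le T\big]\frac{dk}{k^{1+\alpha}}=O(1),\qquad
\int_{1/T}^\infty\mathbb E\big[|F(kV)|;|V|>T\big]\frac{dk}{k^{1+\alpha}}=O(1).
$$

Consequently

$$
\mathbb E\big[G(V);|V|\le T\big]=\int_{1/T}^\infty\mathbb E\,F(kV)\,\frac{dk}{k^{1+\alpha}}+O(1). \tag{3.4}
$$

Each term of $\mathbb E\,F(kV)$ involves only one increment of $X$, so it is determined by (i). Put $d(j,m)=((j+m)\bmod n)-j$. By (2.1), as $k\downarrow0$,

$$
\mathbb E\,F(kV)=\frac{\tau_n\,k^\alpha}{\Gamma(1+\beta)}+o(k^\alpha),\qquad
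\tau_n=\sum_{j=0}^{n-1}\sum_{m\ge1}w_m|d(j,m)|^\beta e^{i(\operatorname{sign}d(j,m))\theta\pi/2}.
$$

The left side of (3.4) lies in the closed convex cone $\Sigma$. Dividing by $\log T$ and letting $T\to\infty$, we obtain $\tau_n\in\Sigma$.

Now let $n\to\infty$. The terms with $j+m<n$ contribute

$$
e^{i\theta\pi/2}\sum_{m<n}(n-m)\,w_m\,m^\beta\sim e^{i\theta\pi/2}\,n\log n .
$$

The other terms have total modulus at most $n^\beta\sum_m\min\{m,n\}w_m=O(n)$. Thus $\tau_n/(n\log n)\to e^{i\theta\pi/2}$, and this limit lies in $\Sigma$. This is (iv). ∎

Every non-degenerate strictly stable law has the form (3.1) up to scale. The equivalence of (iii) and (iv) therefore has the following consequence.

**Corollary 3.1.** *Let $0<\alpha<2$ and $0<H<1/\alpha$. A non-degenerate strictly $\alpha$-stable H-SSSI process with asymmetry $\theta$ exists if and only if $|\theta|\le\Theta(\alpha,\alpha H)$.*

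## 4. Evaluation of the critical asymmetry

We start with the lower bound given by linear fractional stable motions, the processes used in [2]. Let $\beta<\alpha$, $\alpha\neq1$, and put

$$
\delta=\frac{1-\beta}{\alpha}=\frac1\alpha-H,\qquad f_0(x)=\operatorname{sign}(x)\,|x|^{-\delta}.
$$

If $\Lambda$ is a totally skewed strictly $\alpha$-stable Lévy motion, then $\int_{\mathbb R}[f_0(t-x)-f_0(-x)]\,d\Lambda(x)$ is strictly stable and H-SSSI [17, Section 7.4]. At $t=1$, the $\alpha$-th powers of the positive and negative parts of the integrand have integrals

$$
P=\int_0^1\big[x^{-\delta}+(1-x)^{-\delta}\big]^\alpha dx,\qquad
N=2\int_0^\infty\big[x^{-\delta}-(1+x)^{-\delta}\big]^\alpha dx .
$$

The usual skewness parameter of the stable integral is therefore $\pm(P-N)/(P+N)$. By Corollary 3.1,

$$
\Theta\ge\Theta_0,\qquad\text{where}\quad \Theta_0=\frac2\pi\arctan\left|\frac{P-N}{P+N}\tan\frac{\pi\alpha}2\right| . \tag{4.1}
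$$

Near $\alpha=1$ both integrals are differentiable in $\alpha$, and at $\alpha=1$ they equal $2/\beta$. We define $\Theta_0$ there as the limit, and (4.1) remains true by Lemma 3.2.

**Theorem 4.1 (Value of the threshold).** *If $\alpha\le\max\{\beta,1-\beta\}$, then*

$$
\Theta(\alpha,\beta)=\min\{\alpha,\beta\}.
$$

*If $\alpha>\max\{\beta,1-\beta\}$, then $\Theta_0\le\Theta(\alpha,\beta)<\beta$.*

*Proof.* By (2.10), the first statement needs only a lower bound.

*Case $\alpha\le\beta$.* We use a sub-stable process [17]. Put $\eta=\alpha/\beta\le1$. Let $\Lambda$ be the subordinator with $\mathbb Ee^{-z\Lambda(t)}=e^{-tz^\eta}$, which is $\Lambda(t)=t$ if $\eta=1$. Let $\mathcal L>0$ be independent of it, with $\mathbb Ee^{-z\mathcal L}=e^{-z^\beta}$.

The process $Y=\mathcal L^{1/\eta}\Lambda$ is H-SSSI with $H=1/\eta$. Its joint characteristic exponents are the $\beta$-th powers of those of $\Lambda$, so it is strictly $\alpha$-stable, and $\mathbb Ee^{-zY(t)}=e^{-t^\beta z^\alpha}$. Thus $Y$ is an $(\alpha,\beta,-\alpha)$-motion, and $\Theta=\alpha$.

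*Case $\beta<\alpha<1-\beta$.* Take $f(x)=-\cot(x/2)$. This function is in $L^\alpha$ over a period, and

$$
|\Delta_hf(x)|=\frac{|\sin(h/2)|}{|\sin(x/2)\sin((x+h)/2)|}.
$$

Hence $\langle|\Delta_hf|^\alpha\rangle$ is bounded, and it is $O(h^{\min\{\alpha,1-\alpha\}}\log(1/h))$ as $h\to0$. Since $\beta<\min\{\alpha,1-\alpha\}$, the function $f$ is a profile.

For $k>0$, the function $e^{ikf(x)}$ is the boundary value at $z=e^{ix}$ of

$$
\exp\Big\{-k\,\frac{1+z}{1-z}\Big\},
$$

which is bounded and holomorphic in the unit disc. So $S_-(f)=0$, and (2.5) gives $\theta(f)=-\beta$.

*Case $\beta<\alpha=1-\beta$.* Here $\delta=1$, so that $P=B(\beta,\beta)$ and $N=2B(\beta,1-2\beta)$. The reflection formula for the Gamma function gives $P/N=\cos\pi\beta$. Therefore

$$
\tan\frac{\pi\Theta_0}2=\tan^2\frac{\pi\beta}2\,\cot\frac{\pi\beta}2,
$$

that is, $\Theta_0=\beta$.

*Case $\alpha>\max\{\beta,1-\beta\}$.* The lower bound is (4.1). Suppose that $\Theta=\beta$. By Theorem 3.1 there is an $(\alpha,\beta,-\beta)$-motion $Y$. Extend it to $t\in\mathbb R$ by stationarity of the increments. It is continuous in probability, so we may take a measurable version.

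For $k>0$ let $\sigma_k$ be the law on $(0,\infty)$ with Laplace transform $z\mapsto\exp(-k^\alpha z^\beta)$. Formula (3.1) with $\theta=-\beta$ says that

$$
\mathbb E\,e^{ik(Y(t)-Y(s))}=\int_0^\infty e^{i\omega(t-s)}\,\sigma_k(d\omega),\qquad s,t\in\mathbb R .
$$

Thus, for $\varphi\in L^1(\mathbb R)$,

$$
\mathbb E\Big|\int\varphi(t)e^{ikY(t)}dt\Big|^2=\int_0^\infty\Big|\int\varphi(t)e^{i\omega t}dt\Big|^2\sigma_k(d\omega). \tag{4.2}
$$

Let $p_z$ be the Poisson kernel of the upper half-plane at $z=x+iy$, and put $U_k(z)=\int p_z(t)e^{ikY(t)}dt$. For $\omega>0$ one has $\int p_z(t)e^{i\omega t}dt=e^{i\omega z}$, which is holomorphic in $z$. Applying (4.2) to $\varphi=\partial_{\bar z}p_z$ gives $\partial_{\bar z}U_k(z)=0$ almost surely. By continuity in $z$, almost surely all $U_k$ with rational $k>0$ are bounded and holomorphic.

Such functions are determined by their boundary values [8], so $U_{k+l}=U_kU_l$. The function $U_1$ is not identically zero and has holomorphic roots of every order, so it has no zeros. Hence $|U_k|=e^{-kv}$, where $v=-\log|U_1|$ is non-negative and harmonic. Applying (4.2) to $\varphi=p_z$ gives

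$$
\mathbb E\,e^{-2kv(x+iy)}=\exp\{-k^\alpha(2y)^\beta\}. \tag{4.3}
$$

By the Herglotz representation [8], there are a random number $c\ge0$ and a random measure $\mu\ge0$ with

$$
v(x+iy)=cy+\int\frac{y\,\mu(dt)}{(x-t)^2+y^2}.
$$

In particular $\mu([x,x+y))\le2y\,v(x+iy)$. For every integer $m$ and every $n\ge1$ it follows that

$$
\mu([m,m+1))\le \zeta_n:=\frac2n\sum_{j=0}^{n-1}v\Big(m+\frac{j+i}n\Big).
$$

The function $1-e^{-s}$ is subadditive on $[0,\infty)$. So (4.3) with $k=y=1/n$ gives

$$
\mathbb E(1-e^{-\zeta_n})\le2^\beta n^{1-\alpha-\beta}\longrightarrow0 .
$$

Therefore $\mu=0$ and $v=cy$ almost surely. The left side of (4.3) then depends only on the product $ky$. This forces $\alpha=\beta$, a contradiction. ∎

We turn to $1<\alpha<2$, the range most used in applications. Put $R(\alpha,\beta)=\inf_f A_-(f)/A_+(f)$, the infimum being over all profiles. By (2.8) and the symmetry $f\mapsto-f$,

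$$
\tan\frac{\pi\Theta}2=\frac{1-R}{1+R}\,\tan\frac{\pi(2-\alpha)}2 . \tag{4.4}
$$

By Corollary 3.1, $R$ is the smallest possible ratio between the two tails of a strictly $\alpha$-stable H-SSSI process.

**Theorem 4.2 (The range $1<\alpha<2$).** *For $1<\alpha<2$ and $0<\beta<1$,*

$$
(1-2^{-\delta})^\alpha\le R(\alpha,\beta)\le N/P . \tag{4.5}
$$

*In particular $\Theta<2-\alpha$. For fixed $\alpha$ and $\beta\uparrow1$,*

$$
R(\alpha,\beta)\sim2^{1-\alpha}\,\Gamma(\alpha+1)\,\zeta(\alpha)\,\delta^\alpha, \tag{4.6}
$$

*where $\zeta$ is the Riemann zeta function. Equivalently,*

$$
2-\alpha-\Theta(\alpha,\beta)\sim\frac{2^{2-\alpha}}\pi\,|\sin\pi\alpha|\,\Gamma(\alpha+1)\,\zeta(\alpha)\Big(\frac{1-\beta}\alpha\Big)^\alpha . \tag{4.7}
$$

*Proof.* For real $a,b$, inspection of the possible signs gives

$$
(a_+^\alpha+b_+^\alpha)^{1/\alpha}\le(a+b)_++(a_-^\alpha+b_-^\alpha)^{1/\alpha}.
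$$

Take $a=\Delta_hf(x)$ and $b=\Delta_hf(x+h)$, so that $a+b=\Delta_{2h}f(x)$. Minkowski's inequality for the measure $\frac{dx}{2\pi}h^{-1-\beta}dh$ yields

$$
(2A_+)^{1/\alpha}\le(2^\beta A_+)^{1/\alpha}+(2A_-)^{1/\alpha}.
$$

This is the lower bound in (4.5). The upper bound follows from (4.1) and (4.4).

Let $\beta\uparrow1$. Then $P\to2^\alpha$. Since $x^{-\delta}-(1+x)^{-\delta}\le\delta x^{-\delta}\log(1+1/x)$, dominated convergence gives $N/\delta^\alpha\to2I$, where

$$
I=\int_0^\infty\log^\alpha\Big(1+\frac1x\Big)dx=\int_1^\infty\frac{\log^\alpha s}{(s-1)^2}\,ds
=\alpha\int_0^\infty\frac{u^{\alpha-1}\,du}{e^u-1}=\Gamma(\alpha+1)\zeta(\alpha). \tag{4.8}
$$

So $\limsup R/\delta^\alpha\le2^{1-\alpha}I$. The matching lower bound is Lemma A.2, and this proves (4.6).

Finally, (4.4) can be written as

$$
R=\frac{\sin\big(\pi(2-\alpha-\Theta)/2\big)}{\sin\big(\pi(2-\alpha+\Theta)/2\big)},
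$$

which turns (4.6) into (4.7). ∎

Theorems 3.1, 4.1 and 4.2 settle the one-sided equations completely.

**Corollary 4.1.** *Let $0<\alpha<2$, $0<\beta<1$ and $|\theta|=\min\{\alpha,2-\alpha\}$. Equation (1.1) has a stochastic solution with stationary increments if and only if $\alpha\le\beta$.*

## 5. Discussion and conclusions

The existence theorem of [15], which covers $\theta=0$ and $\beta<\alpha$, has been replaced by a necessary and sufficient condition on the whole range (1.2). The restriction $\beta<\alpha$ comes from the Gaussian factor and is not needed for existence. The actual restriction concerns the asymmetry. Theorem 3.1 also shows that random scaling loses nothing: whenever some solution with stationary increments exists, one of the form (3.3) exists.

The restriction has a consequence for modelling. If displacements follow (1.1) with $\beta<1$ and $|\theta|>\Theta$, in particular with $|\theta|>\beta$, then their increments cannot be stationary. This is a property of joint laws that can be read from the one-time PDF alone. Moreover, the proof of necessity uses only the first-order term of (2.1). It therefore applies to any model with $1-\mathbb Ee^{i\kappa X(t)}\sim c\,t^\beta\psi_\alpha^\theta(\kappa)$ as $\kappa\to0$, for some $c>0$.

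Two questions remain open. First, for $\alpha>\max\{\beta,1-\beta\}$ the threshold is characterized by (2.9) but has not been computed in closed form. We conjecture that $\Theta=\Theta_0$ there. Equality was proved on the boundary segment $\alpha=1-\beta>\beta$, and Theorem 4.2 shows that the gaps $2-\alpha-\Theta$ and $2-\alpha-\Theta_0$ are asymptotically equal as $\beta\uparrow1$ when $1<\alpha<2$. Second, the diffusion-wave range $1<\beta<\alpha\le2$ is not treated here.

## Appendix: The lower bound in formula (4.6)

Throughout, $1<\alpha<2$ and $0<\varepsilon<1/4$. Put

$$
I_\varepsilon=\int_{1+\varepsilon}^{1/\varepsilon}\frac{\log^\alpha s}{(s-1)^2}\,ds,
$$

which tends to the number $I$ of (4.8) as $\varepsilon\to0$. For a real sequence $u=(u_0,\dots,u_{L-1})$ write $u(x)=u_{\lfloor x\rfloor}$, and measure its descents by

$$
\mathcal D(u)=\iint_{0<x<y<L}\frac{(u(x)-u(y))_+^\alpha}{\max\{1,y-x\}^2}\,dx\,dy .
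$$

**Lemma A.1.** *There is $C=C(\alpha,\varepsilon)$ with the following property. If $L\le n$ and $\bar u$ is the mean of the last $p$ terms of $u$, where $\varepsilon L\le p\le L$, then*

$$
u_0-\bar u\le a_n\,\mathcal D(u)^{1/\alpha},\qquad a_n=I_\varepsilon^{-1/\alpha}(\log n)^{1-1/\alpha}+C .
$$

*Proof.* Constants below depend only on $\alpha$ and $\varepsilon$. The interval $(L-p,L)$ can be divided into finitely or countably many intervals $(b,b')$ with $1+\varepsilon\le b'/b\le2$. It is enough to prove the bound when $\bar u$ is the mean over one of them.

Since $u$ is constant on unit cells,

$$
u_0-u(x)\le C\,\mathcal D(u)^{1/\alpha}\qquad\text{for }x<\min\{L,2\varepsilon^{-2}\}. \tag{A.1}
$$

This settles the case $b\le\varepsilon^{-2}$.

Let $b>\varepsilon^{-2}$ and $1+\varepsilon\le s\le1/\varepsilon$. Then

$$
(u_0-\bar u)\log s=\int_{1/\varepsilon}^{s/\varepsilon}(u_0-u(x))\frac{dx}x
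+\int_{1/\varepsilon}^{\varepsilon b}(u(x)-u(sx))\frac{dx}x
+\int_{\varepsilon b}^{s\varepsilon b}(u(x)-\bar u)\frac{dx}x .
$$

The first integral is at most $C\mathcal D(u)^{1/\alpha}$ by (A.1). By Hölder's inequality, the third is at most

$$
\frac1{(\varepsilon b)^2}\int_0^b\!\!\int_b^{b'}(u(x)-u(y))_+\,dy\,dx\le\varepsilon^{-2}\,\big(4\mathcal D(u)\big)^{1/\alpha}.
$$

Multiply the identity by $(\log s)^{\alpha-1}(s-1)^{-2}$ and integrate over $s$. In the middle term put $y=sx$. Then $y\le b$, $y-x\ge1$, and

$$
\frac{dx\,ds}{x(s-1)^2}=\frac{dx\,dy}{(y-x)^2}.
$$

Hölder's inequality for this measure gives

$$
I_\varepsilon\,(u_0-\bar u)\le\big[(I_\varepsilon\log n)^{1-1/\alpha}+C\big]\,\mathcal D(u)^{1/\alpha}.
$$

Dividing by $I_\varepsilon$ completes the proof. ∎

**Lemma A.2.** *One has $\liminf_{\beta\uparrow1}R(\alpha,\beta)/\delta^\alpha\ge2^{1-\alpha}I$.*

*Proof.* Put $\gamma=1-\beta=\alpha\delta$. Consider a sequence $\gamma\to0$ and corresponding profiles with

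$$
A_+=1,\qquad A_-^{1/\alpha}/\gamma\to\ell<\infty .
$$

We must show that $(\alpha\ell)^\alpha\ge2^{1-\alpha}I$.

Fix $\varepsilon$ and a large integer $n$. The symbols $O$ and $o$ refer to $\gamma\to0$ with these fixed. Integrals are taken over $(x,h)\in[0,2\pi)\times(0,\infty)$ with the measure $\frac{dx}{2\pi}h^{-1-\beta}dh$. Let $g_j=f(x+jh)$ for $0\le j\le n$, and $d_j=g_j-g_{j-1}$ for $1\le j\le n$. By scaling,

$$
\int(g_r-g_l)_\pm^\alpha=(r-l)^\beta A_\pm,\qquad 0\le l<r\le n. \tag{A.2}
$$

Hence the function $J_{l,r}=\sum_{l<j\le r}(d_j)_+^\alpha-(g_r-g_l)_+^\alpha$ satisfies

$$
\int J_{l,r}=(r-l)-(r-l)^\beta=\gamma\,(r-l)\log(r-l)+o(\gamma). \tag{A.3}
$$

*Step 1: one increment dominates.* Let $j^*$ be the first index that maximizes $d_j$, and put

$$
Z=(d_{j^*})_+,\qquad W=\sum_{j\ne j^*}(d_j)_+,\qquad D=\sum_j(d_j)_- .
$$

By (A.2), $\int Z^\alpha\le n$ and $(\int D^\alpha)^{1/\alpha}=O(\gamma)$.

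We have $\sum_j(d_j)_+^\alpha\le Z^\alpha+Z^{\alpha-1}W$. Since $g_n-g_0=Z+W-D$, convexity gives

$$
(g_n-g_0)_+^\alpha\ge Z^\alpha+\alpha Z^{\alpha-1}(W-D).
$$

As $\int J_{0,n}\ge0$, it follows that

$$
(\alpha-1)\int Z^{\alpha-1}W\le\alpha\int Z^{\alpha-1}D=O(\gamma).
$$

For the set $B=\{W>\gamma^{1/2}Z\}$ we deduce

$$
\int_BZ^\alpha=O(\gamma^{1/2}),\qquad \int_{B^c}W^\alpha\le\gamma^{(\alpha-1)/2}\int Z^{\alpha-1}W=o(\gamma). \tag{A.4}
$$

*Step 2: linearization.* Let $T=\sum_{l<j\le r}(d_j)_+\le nZ$. Then

$$
J_{l,r}\le T^\alpha-(T-D)_+^\alpha\le\alpha(nZ)^{\alpha-1}D .
$$

By Hölder's inequality and (A.4), the integral of the right side over $B$ is $o(\gamma)$.

On $B^c$ we use instead the bound

$$
J_{l,r}\le W^\alpha+\alpha Z^{\alpha-1}\Gamma_{l,r},\qquad
\Gamma_{l,r}=\mathbf 1_{\{l<j^*\le r\}}\big[(g_{j^*}-g_r)+(g_l-g_{j^*-1})\big].
$$

It follows from convexity at $Z$ when $l<j^*\le r$ and $Z>0$, and it is immediate otherwise. Together with (A.4), the two bounds give

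$$
\int J_{l,r}\le\alpha\int_{B^c}Z^{\alpha-1}\Gamma_{l,r}+o(\gamma). \tag{A.5}
$$

*Step 3: averaging over the endpoints.* Let $p=\lceil\varepsilon n\rceil$, and average (A.5) over $0\le l<p$ and $n-p<r\le n$. For a given $j^*$, the pairs with $l<j^*\le r$ form a product set. Apply Lemma A.1 to the two sequences

$$
(g_{j^*},g_{j^*+1},\dots,g_n),\qquad(-g_{j^*-1},-g_{j^*-2},\dots,-g_0).
$$

Each has length $L\le n$, and the relevant mean is over its last $\min\{p,L\}\ge\varepsilon L$ terms. The two values of $\mathcal D$ have sum at most $\mathcal D(g)$, where $g=(g_0,\dots,g_n)$. So the average of $\Gamma_{l,r}$ is at most $2^{1-1/\alpha}a_n\mathcal D(g)^{1/\alpha}$.

By (A.2),

$$
\int\mathcal D(g)\le A_-\,(n+1)\int_0^{n+1}\frac{s+1}{\max\{1,s\}^2}\,ds\le A_-\,(n+1)\big(\log(n+1)+3\big).
$$

Use (A.3), the inequality $r-l\ge n-2p$ and Hölder's inequality in the averaged form of (A.5). Dividing by $\gamma$ and letting $\gamma\to0$, we get

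$$
(n-2p)\log(n-2p)\le\alpha\ell\;2^{1-1/\alpha}\,a_n\,n^{1-1/\alpha}\Big[(n+1)\big(\log(n+1)+3\big)\Big]^{1/\alpha}.
$$

Divide by $n\log n$ and let $n\to\infty$. This gives

$$
1-2\varepsilon\le\alpha\ell\;2^{1-1/\alpha}I_\varepsilon^{-1/\alpha}.
$$

Letting $\varepsilon\to0$ yields $(\alpha\ell)^\alpha\ge2^{1-\alpha}I$. ∎
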